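\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Val}{Val}

\title{A perfectoid viewpoint on the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a curve over a complete ultrametric field $k$, and let $X$ be an $F$-variety with points at all discrete and all divisorial valuations. Mehmeti proved that $X$ has points at all valuations if $k$ is discretely valued and $X$ has suitable smooth proper models. We prove that, with no assumption on $X$, on $k$ or on the residue characteristic, this holds over a finite layer of a fixed perfectoid tower above $F$. In characteristic $p$ a purely inseparable extension suffices. We show that the extension cannot be avoided in general. For varieties with smooth proper models, we determine the residue fields and value groups for which it is never needed.
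\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{History}
Let $k$ be a complete non-trivially valued ultrametric field, and $F$ the function field of a normal irreducible projective $k$-curve. Let $\ol\Omega$ be the set of rank $1$ valuations of $F$ which extend that of $k$ or are trivial on $k$. Let $\Omega\subseteq\ol\Omega$ consist of the discrete ones and of the \emph{divisorial} ones, meaning those which extend the valuation of $k$ with a transcendental residue extension. If $k$ is discretely valued, then $\Omega$ is just the set of discrete valuations in $\ol\Omega$.

A group $G/F$ acts \emph{strongly transitively} on a variety $X/F$ if $X(L)$ is empty or a single $G(L)$-orbit for every field $L\supseteq F$. By carrying the patching method of Harbater, Hartmann and Krashen \cite{hhk} over to Berkovich curves, Mehmeti obtained the following.

\begin{thm}[{\cite[Corollary 3.18]{meh19}}]\label{patch}
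Suppose a rational linear algebraic group acts strongly transitively on the $F$-variety $X$. If $X(F_v)\neq\emptyset$ for all $v\in\ol\Omega$, then $X(F)\neq\emptyset$.
\end{thm}

The Hasse principle conjectured by Colliot-Th\'el\`ene, Parimala and Suresh \cite{ctps} uses only $\Omega$. One is thus led to the implication
\begin{equation}\label{rel}
X(F_v)\neq\emptyset\ \ \forall v\in\Omega\quad\Longrightarrow\quad X(F_v)\neq\emptyset\ \ \forall v\in\ol\Omega .
\end{equation}
The comparison between these two sets of valuations is also pointed out as an open problem in \cite{hhkp}.

The main theorem of \cite{meh22} (Theorem 0.4 there) proves \eqref{rel} under two hypotheses. The field $k$ is discretely valued, and $X$ has smooth proper models over the rings $\OO^\circ(U)$ of functions bounded by $1$ on certain open subsets $U$ of the analytic curve. Later work over discretely valued fields treats special classes of varieties under tameness assumptions. Gille and Parimala prove the Hasse principle for twisted flag varieties when the residue characteristic does not divide the order of the automorphism group of the root system \cite{gp1}, and they obtain related results for torsors \cite{gp2}. Becher, Grimm and Gupta refine the case of non-dyadic quadratic forms \cite{bgg}. In residue characteristic $0$, questions like \eqref{rel} are within reach of toroidalization and of the Ax--Kochen--Ershov principle (compare \cite{den}). For general varieties in positive residue characteristic, we know of no result in the literature beyond \cite{meh22}.

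\subsection*{A perfectoid approach}
We use no model of $X$. Instead, we look for points of $X$ in perfectoid extensions of $F_v$. Jahnke and Kartas \cite{jk} observed that ultrapowers turn perfectoid fields into tame fields, to which Kuhlmann's model theory \cite{ku16} applies. Let $L$ be a tame field obtained in this way. We show that two isometric embeddings $F\to L$ give the same answer to the question whether $X$ has an $L$-point, as soon as they agree on residue fields and on absolute Galois groups. We then move the given embedding towards divisorial valuations without changing these data.

\subsection*{Main statements}
If $k$ has residue characteristic $p>0$, fix a perfect algebraic extension $k_\infty/k$ with perfectoid completion and an element $T\in F$ transcendental over $k$. Inside an algebraic closure of $F$, set
$$F_\infty:=F\cdot k_\infty(T^{1/p^\infty}).$$
If $\operatorname{char}k=p$, we take for $k_\infty$ the perfect closure of $k$, and then $F_\infty$ is the perfect closure of $F$. If $k$ is a $p$-adic field, one may take $F_\infty=F(\mu_{p^\infty},T^{1/p^\infty})$. In residue characteristic $0$, set $F_\infty:=F$.

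Our main result has neither of the two hypotheses of \cite{meh22}. The variety need not even be smooth or proper.

\begin{thm}[Theorem \ref{global}]\label{A}
Let $X$ be any $F$-variety such that $X(F_v)\neq\emptyset$ for all $v\in\Omega$. There exists a finite subextension $F'/F$ of $F_\infty/F$ such that $X(F'_w)\neq\emptyset$ for every valuation $w$ of $F'$ lying over an element of $\ol\Omega$.

If a rational linear algebraic group acts strongly transitively on $X$, then $X(F')\neq\emptyset$.
\end{thm}

In characteristic $p$, this says that the conclusion of \eqref{rel} always holds for some Frobenius twist of $X$. The situation resembles that of local uniformization, which is known after a purely inseparable extension \cite{tem13}. We also obtain \eqref{rel} itself for all varieties that cannot acquire a point in an extension of $p$-power degree (Corollary \ref{springer}). Examples are the torsors of order prime to $p$ under arbitrary tori or abelian varieties.

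The underlying local statement holds in every dimension. Call a complete valued field \emph{deeply ramified} if it is perfectoid, or if it has residue characteristic $0$ and dense value group.

\begin{thm}[Theorem \ref{local}]\label{B}
Let $X$ be a variety over a finitely generated extension $F$ of $k$, of any transcendence degree. If $X$ has points over all divisorial completions of $F$, then $X(E)\neq\emptyset$ for every deeply ramified valued extension $E/k$ and every $k$-embedding $F\to E$.
\end{thm}

We return to curves, and ask how far the theorem of \cite{meh22} extends with $F'=F$. Consider the following property of a field $\kappa$.
\begin{itemize}
\item[(P)] For every finite extension $\kappa'/\kappa$, a smooth proper $\kappa'$-variety with a point over the perfect closure of $\kappa'$ has a $\kappa'$-point.
\end{itemize}
Perfect fields and separably closed fields satisfy (P), while $\mathbb F_p(\lambda)$ does not.

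\begin{thm}[Theorem \ref{smooth}, Corollary \ref{sharp}]\label{C}
Suppose the curve is smooth and $X(F_v)\neq\emptyset$ for all $v\in\Omega$. Let $U$ be a connected open subset of the analytic curve such that $X$ has a smooth proper model over $\OO^\circ(U)$.
\begin{enumerate}
\item If $k$ is spherically complete, or if its residue field satisfies \textup{(P)}, then $X(F_v)\neq\emptyset$ for all $v$ corresponding to points of $U$.
\item Let $\kappa$ be a field and $\Lambda\subseteq\mathbb R_{>0}$ a non-trivial subgroup. The conclusion of \textup{(1)} holds over every $k$ with value group $\Lambda$ and residue field finite over $\kappa$ if and only if $\Lambda$ is discrete or $\kappa$ satisfies \textup{(P)}.
\end{enumerate}
\end{thm}

Complete discretely valued fields are spherically complete. Hence (1) contains \cite[Theorem 2.3]{meh22}, from which the main theorem of that paper is deduced. Finally, Theorem \ref{A} is false without the extension $F'/F$.

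\begin{thm}[Theorem \ref{counter}]\label{D}
For every prime $p$ there exist a complete extension $k$ of $\mathbb Q_p$ with residue field $\mathbb F_p$, a smooth plane $k$-curve with function field $F$, and a Severi--Brauer variety $X/\mathbb Q_p$, such that $X(F_v)=\emptyset$ for exactly one $v\in\ol\Omega$. This $v$ is not in $\Omega$. The same is true with $\mathbb F_p(\!(t)\!)$ in place of $\mathbb Q_p$.
\end{thm}

The fields $k$ in these examples are not discretely valued. We do not know whether one can always take $F'=F$ when $k$ is discretely valued of positive residue characteristic.

\subsection*{Structure of the manuscript}
Section \ref{s1} fixes notation and collects the results we quote. In Section \ref{s2} we compare embeddings that have the same Galois-theoretic data, and in Section \ref{s3} we construct such embeddings and prove Theorem \ref{B}. Theorem \ref{A} is deduced in Section \ref{s4}. Section \ref{s5} deals with smooth models, and Section \ref{s6} contains the counterexamples.

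\section{Preliminaries and conventions}\label{s1}

\subsection{Notation}
A \emph{valued field} $K$ is a field with a non-trivial real-valued ultrametric absolute value. Valuations of arbitrary rank are called \emph{Krull valuations}. We write $K^\circ$, $\wt K$, $\wh K$ and $\ol K$ for the valuation ring, the residue field, the completion and an algebraic closure. A complete valued field $K$ of residue characteristic $p>0$ is \emph{perfectoid} if its value group is dense and Frobenius is surjective on $K^\circ/p$. Deeply ramified fields are perfect.

A \emph{variety} is a separated scheme of finite type over a field. For an $F$-variety $X$ and a field embedding $\varphi\colon F\to E$, we set $X^\varphi:=X\times_{F,\varphi}E$.

Let $C$ be the analytification of a normal irreducible projective curve over a complete field $k$, with function field $F$ and sheaf of meromorphic functions $\MM$. There is a bijection $x\mapsto v_x$ from $C$ to $\ol\Omega$, and $F_{v_x}$ is the completion of $\MM_x$ \cite[Proposition 3.15]{meh19}. Rigid points correspond to the valuations trivial on $k$, and type 2 points to the divisorial ones. If $x$ is not rigid, then $\MM_x$ is a henselian valued field with completion $\HH(x)$. If $x$ is rigid, then $X(F_{v_x})\neq\emptyset$ implies $X(\MM_x)\neq\emptyset$, by Greenberg's approximation theorem \cite{gre}. For any variety $X$, the set of $x$ with $X(\MM_x)\neq\emptyset$ is open in $C$.

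\subsection{Results from the literature}
On a smooth analytic curve, a point of type 1 or 4 has a basis of neighborhoods that are open virtual discs, and a point of type 3 has one of open virtual annuli \cite[Th\'eor\`eme 4.5.4]{duc}. Over an algebraically closed field these are discs and annuli.

\begin{thm}\label{tp}
Let $B$ be a complete algebraically closed valued field.
\begin{enumerate}
\item \textup{(Temkin \cite[Theorem 6.3.1]{tem10})} A complete extension of $B$ that is finite over a subfield $\wh{B(a)}$ is finite and unramified over a subfield $\wh{B(b)}$.
\item \textup{(Poineau \cite[Corollaire 3.14]{poi})} If $B'$ and $N$ are complete extensions of $B$, then the norm of $B'\wh\otimes_BN$ is multiplicative.
\end{enumerate}
\end{thm}

\begin{defn}
A valued field is \emph{full} if it is spherically complete, its value group is $\mathbb R_{>0}$, and its residue field is perfect.
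\end{defn}

Spherically complete fields are defectless. Hence every finite extension $L'$ of a full field $L$ is unramified, and $L'^\circ$ contains an element $\alpha$ of trace $1$. In particular $L$ is perfect, and it is a tame field in the sense of \cite{ku16}.

A full field is deeply ramified. Only mixed characteristic needs an argument. For $a\in L^\circ$, take $L'=L(\mu_p,a^{1/p})$ and let $b$ be the trace of $\alpha a^{1/p}$. Then $|b-a^{1/p}|\leqslant|p|^{1/(p-1)}$, so $b^p\equiv a \bmod p$.

\begin{thm}[{Kuhlmann \cite[Theorem 1.4]{ku16}}]\label{ake}
Let $L$ be a full field. Let $N/L$ be a field extension with a Krull valuation that extends the valuation of $L$ and has residue field $\wt L$. Then every $L$-variety with an $N$-point has an $L$-point.
\end{thm}

The cited theorem says that a tame field is existentially closed in a valued extension as soon as its value group and residue field are. The condition on value groups is automatic here, because $\mathbb R_{>0}$ is divisible and non-trivial.

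We will also use the following standard fact.

\begin{lm}\label{hensel}
Let $K$ be a perfect henselian valued field and $Y$ a $K$-variety. If $Y(\wh K)\neq\emptyset$, then $Y(K)\neq\emptyset$.
\end{lm}

\begin{proof}
Replace $Y$ by the reduced closure of the given point. As $K$ is perfect, we may shrink $Y$ so that it is \'etale over some $\mathbb A^n_K$. The image of $Y(\wh K)$ in $\wh K^n$ is then open and non-empty, so it meets $K^n$. A point of $Y(\wh K)$ above $K^n$ is $K$-rational, since $K$ is separably closed in $\wh K$.
\end{proof}

\subsection{Ultrapowers}
Let $\mathfrak U$ be a countably incomplete ultrafilter on a set $I$, and let $E$ be a complete valued field. In the ultrapower $E^{\mathfrak U}$, the classes $(a_i)$ with $\lim_{\mathfrak U}|a_i|<\infty$ form a valuation ring $E^{b}$. It is henselian, being a localization of $(E^\circ)^{\mathfrak U}$. We denote its residue field by $E^*$. This is a valued extension of $E$, with absolute value $\lim_{\mathfrak U}|a_i|$. Part (1) below is the observation from \cite{jk} mentioned in the introduction.

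\begin{lm}\label{ultra}
Let $E$ be deeply ramified.
\begin{enumerate}
\item The field $E^*$ is full, and its residue field is not algebraic over $\wt E$.
\item Let $X$ be a variety over a field $F$. Let $\varphi_i\colon F\to E$, $i\in I$, be embeddings such that $\lim_{\mathfrak U}|\varphi_i(f)|<\infty$ for all $f\in F$, and let $\varphi\colon F\to E^*$ be the induced embedding. Then $X^\varphi(E^*)\neq\emptyset$ if and only if $X^{\varphi_i}(E)\neq\emptyset$ for $\mathfrak U$-almost all $i$.
\end{enumerate}
In particular, an $E$-variety with an $E^*$-point has an $E$-point.
\end{lm}

\begin{proof}
(1) The ultrapower is $\aleph_1$-saturated. Hence $E^*$ is spherically complete, and its value group is the closure $\mathbb R_{>0}$ of $|E^\times|$. Suppose the residue characteristic is $p>0$, and let $a\in E^*$ with $|a|=1$. One of $a$, $a^{-1}$ is represented by elements of $E^\circ$, so it is a $p$-th power modulo $p$. Thus the residue field is perfect.

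Choose $a_i\in E$ with $|a_i|<1$ and $\lim_{\mathfrak U}|a_i|=1$. Lift a non-zero polynomial over $\wt E$ to a polynomial $Q$ whose non-zero coefficients are units. Then $|Q(a_i)|$ is a fixed power of $|a_i|$, so it tends to $1$. The residue of $(a_i)$ is therefore transcendental over $\wt E$.

(2) The $\varphi_i$ embed $F$ in $E^b$. Let $M$ be a maximal subfield of $E^b$ containing the image. It is perfect, because $E^{\mathfrak U}$ is perfect and $E^b$ is integrally closed. The map $M\to E^*$ is onto. Indeed, an element outside its image would allow us to enlarge $M$: by any lift if it is transcendental, and by a lift given by Hensel's lemma if it is algebraic.

So $E^*$ is identified, over $F$, with a subfield of $E^{\mathfrak U}$. Compose the valuation defined by $E^b$ with that of $E^*$. This gives a Krull valuation on $E^{\mathfrak U}$ to which Theorem \ref{ake} applies. Hence $X$ has a point over $E^*$ if and only if it has one over $E^{\mathfrak U}$, and we conclude by \L o\'s's theorem.

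For the last assertion, take $F=E$ and $\varphi_i=\mathrm{id}$.
\end{proof}

\section{A transfer criterion over full fields}\label{s2}

In this section $L$ is a full field, $\CC$ is the completion of $\ol L$, and $\GG:=\Gal(\ol L/L)$. The fixed field of $\GG$ in $\wt\CC$ is $\wt L$.

The embedding theorems of \cite{ku16} work over a defectless base field, and the fields $F_v$ may have defect. We compensate by keeping track of the action of $\GG$, much as one does in the embedding lemma for pseudo-algebraically closed fields.

\begin{prop}\label{transfer}
Let $A\subseteq\CC$ be a complete algebraically closed valued subfield that is stable under $\GG$. Let $\psi\colon A\to\CC$ be a $\GG$-equivariant isometric embedding which induces the inclusion $\wt A\subseteq\wt\CC$ on residue fields. Let $F\subseteq A\cap L$ be a subfield with $\psi(F)\subseteq L$, and $X$ an $F$-variety. If $X(L)\neq\emptyset$, then $X^\psi(L)\neq\emptyset$.
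\end{prop}

We will extend $\psi$ to the coordinates of a point of $X$, at the cost of enlarging its target. Let $B$ be a complete algebraically closed $\GG$-stable field with $A\subseteq B\subseteq\CC$. A \emph{prolongation of $\psi$ to $B$} consists of
\begin{itemize}
\item a complete algebraically closed extension $N/\CC$,
\item an isometric embedding $\chi\colon B\to N$ extending $\psi$,
\item a valuation ring $R$ of $\wt N$ which contains $\wt\CC$ and has residue field $\wt\CC$,
\end{itemize}
subject to two conditions:
\begin{itemize}
\item[(a)] for every $\beta\in\wt B$, the element $\wt\chi(\beta)-\beta$ lies in the maximal ideal $\mathfrak m$ of $R$;
\item[(b)] every $\sigma\in\GG$ extends to an isometric automorphism $\tau$ of $N$ such that $\tau\circ\chi=\chi\circ\sigma$ and $\tau(R)=R$.
\end{itemize}
For example, $(\CC,\psi,\wt\CC)$ is a prolongation to $A$.

\begin{lm}\label{step}
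Let $a\in L$, and let $B'$ be the smallest complete algebraically closed subfield of $\CC$ containing $B$ and $a$. If $\psi$ has a prolongation to $B$, then it has one to $B'$.
\end{lm}

\begin{proof}
The field $B'$ is $\GG$-stable, and we may assume $a\notin B$. Let $(N,\chi,R)$ be a prolongation to $B$. By Theorem \ref{tp}(2), the norm of
$$S:=B'\wh\otimes_{B,\chi}N$$
is multiplicative. Let $N'$ be the completion of $\Frac S$, and set $\chi'(b):=b\otimes1$. For $\sigma,\tau$ as in (b), the map $\tau':=\sigma\otimes\tau$ is an isometric automorphism of $S$ and of $N'$, and $\tau'\circ\chi'=\chi'\circ\sigma$.

It suffices to find a valuation ring $R'\supseteq\wt\CC$ of $\wt{N'}$, with residue field $\wt\CC$, which satisfies (a) for $B'$ and is stable under all these $\tau'$. Indeed, we can then pass to the completion $N''$ of $\ol{N'}$, and extend $R'$ in any way to a valuation ring $R''$ of $\wt{N''}$. Its residue field is still $\wt\CC$, which is algebraically closed. The group $\operatorname{Aut}(\ol{N'}/N')$ permutes the extensions of $R'$ transitively, so each $\tau'$ has an extension to $N''$ that preserves $R''$.

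Let $K$ run through the finite extensions of $\wh{B(a)}$ in $B'$. Set $S_K:=K\wh\otimes_BN$ and $N_K:=\Frac S_K$. The $S_K$ embed isometrically in $S$ and have dense union. Thus $\wt{N'}=\bigcup_K\wt{N_K}$ and $\wt S=\bigcup_K\wt{S_K}$, where $\wt S$ denotes the closed unit ball of $S$ modulo the open one. By Theorem \ref{tp}(1), each $K$ is unramified over some $\wh{B(b)}$. There are three cases.

\smallskip
\noindent\textbf{Case 1: $\wt{B'}\neq\wt B$.}
After an affine change of variable, $|b|=1$ and $\wt b$ is transcendental over $\wt B$. Partial fractions give an orthonormal Schauder basis of $\wh{B(b)}$ over $B$, so $K$ has one too. It follows that $\wt{N_K}=\Frac(\wt K\otimes_{\wt B}\wt N)$, and hence
$$\wt{N'}=\Frac(\wt{B'}\otimes_{\wt B}\wt N).$$

By (a), $\wt\chi$ maps $\wt B$ into $R$. Set $D:=\wt{B'}\otimes_{\wt B}R$. This is a free $R$-module, and $D/\mathfrak mD=\wt{B'}\otimes_{\wt B}\wt\CC$ is a domain because $\wt B$ is algebraically closed. Every non-zero element of $D$ is the product of an element of $R$ and an element outside $\mathfrak mD$. So $D_{\mathfrak mD}$ is a valuation ring of $\wt{N'}$, with residue field $\Frac(\wt{B'}\otimes_{\wt B}\wt\CC)$.

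By (a) again, this last tensor product is formed along the inclusions. Let $Q$ be its localization at the kernel of the multiplication map to $\wt\CC$. The corresponding localization of $\wt K\otimes_{\wt B}\wt\CC$ is the local ring of a closed point on a smooth $\wt\CC$-curve. So $Q$ is a directed union of discrete valuation rings dominating one another, and it is a valuation ring with residue field $\wt\CC$.

Let $R'$ be the preimage of $Q$ in $D_{\mathfrak mD}$. It satisfies (a) by construction. Each $\tau'$ preserves $D$ and $\mathfrak mD$, and acts on the quotient by $\sigma\otimes\sigma$. Hence it preserves $R'$.

\smallskip
In the two remaining cases $\wt{B'}=\wt B$, so $K=\wh{B(b)}$. We will find a valuation ring $Q\supseteq\wt N$ of $\wt{N'}$, with residue field $\wt N$, which is stable under all $\tau'$. The preimage $R'$ of $R$ in $Q$ then has the required properties.

\smallskip
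\noindent\textbf{Case 2: $|B'^\times|\neq|B^\times|$.}
After a translation, $|b|\notin|B^\times|$. The $b^i$, $i\in\mathbb Z$, then form an orthogonal Schauder basis of $K$. Choose $c\in N$ with $|c|=|b|$, and set $w:=b\otimes c^{-1}$. Then $\wt{N_K}=\wt N(\wt w)$.

Fix $u\in B(a)^\times$ with $|u|\notin|B^\times|$, and $c_0\in L$ with $|c_0|=|u|$. Let $\theta$ be the residue of $u\otimes c_0^{-1}$. For every $K$ we have $\theta\in\wt N^\times\wt w^{\,m}$ for some $m\neq0$. So exactly one valuation ring of $\wt{N_K}$ contains $\wt N$ and has $\theta$ in its maximal ideal, and its residue field is $\wt N$. The same is then true of $\wt{N'}$, and we let $Q$ be this ring. The element $\sigma(u)/u$ has absolute value $1$ and residue in $\wt B$. Hence $\tau'(\theta)\in\wt N^\times\theta$, and $Q$ is stable.

\smallskip
\noindent\textbf{Case 3: $B'/B$ is immediate.}
For $c\in B$ there is $c'\in B$ with $|b-c-c'|<|c'|$, so $(b-c)^{-1}$ lies in the closure of $B[b]$. Thus $B[b]$ is dense in $K$, and $S_K$ is the completion of $N[b]$ at a point of the analytic affine line over $N$. If this point is not of type 2, then $\wt{N_K}=\wt N$. If that happens for every $K$, we take $Q=\wt N$.

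Otherwise, for all large $K$, the ring $S_K$ is a Tate algebra in one variable $w$, with $\wt{S_K}=\wt N[\wt w]$ and $\wt{N_K}=\wt N(\wt w)$. The place at infinity is the only valuation ring of $\wt{N_K}$ that contains $\wt N$ but not $\wt{S_K}$. These places are compatible, since for $K\subseteq K'$ the variable $\wt w$ is a non-constant polynomial in the variable attached to $K'$. Their union $Q$ has residue field $\wt N$. It is the only valuation ring of $\wt{N'}$ that contains $\wt N$ but not $\wt S$, so it is stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We may assume that $X$ is affine. Let $a_1,\dots,a_n\in L$ be the coordinates of a point of $X$. Applying Lemma \ref{step} $n$ times, we obtain a prolongation $(N,\chi,R)$ to a field containing all the $a_j$. The $\chi(a_j)$ are the coordinates of a point of $X^\psi$ over
$$N_0:=L(\chi(a_1),\dots,\chi(a_n))\subseteq N .$$

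Compose the valuation of $N$ with $R$. The resulting Krull valuation extends that of $\CC$ and has residue field $\wt\CC$. For $\sigma\in\GG$, an automorphism $\tau$ as in (b) preserves this valuation, fixes $N_0$ pointwise, and acts on the residue field by $\sigma$. So the residue field of $N_0$ is fixed by $\GG$, and therefore equals $\wt L$. By Theorem \ref{ake}, $X^\psi(L)\neq\emptyset$.
\end{proof}

\section{Approximation by divisorial points}\label{s3}

We now construct embeddings to which Proposition \ref{transfer} applies. The proof of the next lemma averages a coordinate over the Galois group. This is the mechanism behind Ducros's theorem that tame forms of open discs are discs \cite{duc13}.

\begin{lm}\label{move}
Let $L$ be a full field and $\GG:=\Gal(\ol L/L)$. Let $K\subseteq F\subseteq L$ be valued subfields, with $F/K$ finitely generated of transcendence degree $1$. Suppose that $\wt F$ is algebraic over $\wt K$, and that $\wt L$ is not. Let $\ol K\subseteq\ol F$ be the algebraic closures in $\ol L$.

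Let $\Sigma\subseteq\ol F$ be finite and $\varepsilon>0$. There exist a $\GG$-stable subfield $P\subseteq\ol F$ containing $\ol K$, $F$ and $\Sigma$, and a $\GG$-equivariant $\ol K$-embedding $\varphi\colon P\to\ol L$, such that:
\begin{enumerate}
\item $|\varphi(f)|$ differs from $|f|$ by less than $\varepsilon$ for all $f\in\Sigma$;
\item the residue field of $\varphi(F)$ is transcendental over $\wt K$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $P$ be generated over $F\ol K$ by the $\GG$-orbits of the elements of $\Sigma$, which are finite. Let $Y/\ol K$ be the smooth projective curve with function field $P$, and $Y^{\mathrm{an}}$ its analytification over the completion of $\ol K$. Let $\CC$ be the completion of $\ol L$.

The group $\GG$ acts semilinearly on $Y$. It thus acts on $Y^{\mathrm{an}}$, on $\ol L(Y)$ and on $Y(\CC)$, with $(\sigma f)(\sigma z)=\sigma(f(z))$. Equivariant $\ol K$-embeddings $P\to\ol L$ are the fixed points of $Y(\ol L)$ above the generic point of $Y$. The inclusion $P\subseteq\ol L$ gives one such point $z_0$. Its image $\xi\in Y^{\mathrm{an}}$ is fixed by $\GG$. It is not of type 2, since $\wt P$ is algebraic over $\wt K$.

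\smallskip
\noindent\textbf{Part I: An invariant coordinate.}
The point $\xi$ has a neighborhood $V$ which is either an open disc (types 1 and 4), or an open annulus with $\xi$ on its skeleton (type 3). Analytic functions can be approximated near $\xi$ by elements of $P$. So, after shrinking $V$, we may assume it has a coordinate $b\in P$, centered at $0$ in the case of an annulus.

The element $b$ has finitely many conjugates $\sigma b$. Each is a coordinate near $\xi$, and $|\sigma b(\xi)|=|b(\xi)|$. Shrinking $V$ again, we may assume that every $\sigma b$ is an open immersion on $V$. In the case of an annulus, we may also assume that $|\sigma b|=|b|$ on $V$.

Define $w\in\ol L(Y)$ by $w:=b-b(z_0)$ for a disc, and by $w:=b$ for an annulus. In the first case, each $\sigma w$ has a simple zero at $z_0$ and no other zero on $V_\CC$. So in both cases $\sigma w/w$ is invertible and of constant absolute value on $V_\CC$. Therefore
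$$\sigma w=c_\sigma w(1+h_\sigma),\qquad |h_\sigma|<1\ \text{on } V_\CC,$$
where $c_\sigma\in\ol L^\times$ is the value of $\sigma w/w$ at $z_0$. Since $z_0$ is fixed, $(c_\sigma)$ is a continuous cocycle. By Hilbert's Theorem 90, we may multiply $w$ by some $\gamma\in\ol L^\times$ so that $c_\sigma=1$ for all $\sigma$.

Let $L'/L$ be a finite Galois extension such that $\Gal(\ol L/L')$ fixes $w$. As $L$ is full, there is $\alpha\in L'^\circ$ of trace $1$. The rational function
$$u:=\sum_{\sigma\in\Gal(L'/L)}\sigma(\alpha w)$$
is $\GG$-invariant, and $u=w(1+h)$ with $|h|<1$ on $V_\CC$. So $u$ is a coordinate on $V_\CC$, with the same image as $w$.

\smallskip
\noindent\textbf{Part II: The new point.}
In the coordinate $b$, the point $\xi$ is a limit of type 2 points $\eta_{c,r}\in V$ with $c\in\ol K$ and $r=|\pi|$, $\pi\in\ol K^\times$. We can take $|b(z_0)-c|<r$ for a disc, and $c=0$ for an annulus.

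The set $V$ contains a neighborhood of $\xi$ defined by finitely many inequalities on absolute values of elements of $P$. These elements have finite orbits, so $V$ contains a $\GG$-stable neighborhood of $\xi$. Choose $\eta=\eta_{c,r}$ in this neighborhood, close enough to $\xi$ that $|f(\eta)|$ differs from $|f|$ by less than $\varepsilon$ for all $f\in\Sigma$.

For $e\in L$ with $|e|=|\gamma|r$, let $z\in V(\CC)$ be the unique point with $u(z)=e$. It lies in $Y(\ol L)$, as $u$ is a non-constant element of $\ol L(Y)$. The elements $(b(z)-c)/\pi$ and $e/(\gamma\pi)$ have the same residue. As $e$ varies, this residue runs through a coset of $\wt L^\times$. We can therefore choose $e$ so that it is transcendental over $\wt K$. Then $z$ lies above $\eta$.

For $\sigma\in\GG$, the point $\sigma z$ lies above $\sigma\eta\in V$, and $u(\sigma z)=\sigma(e)=e$. Hence $\sigma z=z$. The embedding $\varphi$ defined by $z$ satisfies (1). It satisfies (2) because $\eta$ is of type 2 and $P/F$ is algebraic.
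\end{proof}

Let $k$ be a valued field, and $F/k$ a finitely generated extension of transcendence degree $d$. Let $\Val(F/k)$ be the set of absolute values on $F$ extending that of $k$, with the topology of pointwise convergence. For $x\in\Val(F/k)$, let $d(x)$ be the transcendence degree of its residue field over $\wt k$. We call $x$ \emph{divisorial} if $d(x)=d$.

An $F$-variety $X$ is \emph{deeply soluble} at $x$ if $X(E)\neq\emptyset$ for every deeply ramified extension $E$ of $(F,x)$. This is certainly the case if $X$ has a point over the completion of $(F,x)$.

\begin{thm}\label{local}
Let $U\subseteq\Val(F/k)$ be open and let $X$ be an $F$-variety. If $X$ is deeply soluble at the divisorial points of $U$, then it is deeply soluble at every point of $U$.
\end{thm}

\begin{proof}
We use descending induction on $d(x)$. Let $x\in U$ with $d(x)<d$, and let $E$ be a deeply ramified extension of $(F,x)$. Choose a field $k\subseteq K\subseteq F$ such that $F/K$ has transcendence degree $1$ and $K$ contains lifts of a transcendence basis of $\wt F/\wt k$. Then $\wt F/\wt K$ is algebraic.

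Set $L_0:=E^*$, for a non-principal ultrafilter on $\mathbb N$. By Lemma \ref{ultra}(1), Lemma \ref{move} applies to $K\subseteq F\subseteq L_0$. For each pair $i=(\Sigma,\varepsilon)$ it gives an embedding $\varphi_i\colon P_i\to\ol{L_0}$, with $\varphi_i(F)\subseteq L_0$ by equivariance. These pairs form a directed set. Let $\mathfrak U$ be an ultrafilter containing its final segments. It is countably incomplete.

The absolute values $y_i:=|\varphi_i(\cdot)|$ on $F$ converge to $x$, and $d(y_i)=d(x)+1$. So $y_i\in U$ for almost all $i$. As $L_0$ is deeply ramified, the induction hypothesis gives
\begin{equation}\label{almost}
X^{\varphi_i}(L_0)\neq\emptyset\quad\text{for $\mathfrak U$-almost all } i .
\end{equation}

Let $L:=L_0^*$, formed with $\mathfrak U$. This is a full field. Every finite extension $L_1/L_0$ has an orthonormal basis, so $L_1^*=L\otimes_{L_0}L_1$. Thus $L\otimes_{L_0}\ol{L_0}$ is a field, which we embed in $\ol L$. The group $\GG:=\Gal(\ol L/L)$ acts on it through $\Gal(\ol{L_0}/L_0)$.

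Let $f\in\ol F$ and $L_1:=L_0(f)$. For almost all $i$, the element $\varphi_i(f)$ is defined, and it lies in $L_1$ by equivariance. Moreover $|\varphi_i(f)|\to|f|$. So the family $(\varphi_i(f))$ defines an element $\varphi(f)\in L_1^*$. We obtain a $\GG$-equivariant isometric $\ol K$-embedding $\varphi\colon\ol F\to\ol L$. By \eqref{almost} and Lemma \ref{ultra}(2), $X^\varphi(L)\neq\emptyset$.

Let $A$ be the closure of $\varphi(\ol F)$ in the completion of $\ol L$. Let $\psi$ be the continuous extension to $A$ of $\varphi^{-1}\colon\varphi(\ol F)\to\ol F\subseteq\ol L$. The residue field of $A$ is that of $\ol K$, and $\psi$ is the identity on $\ol K$. So Proposition \ref{transfer} applies to the subfield $\varphi(F)$, and gives $X(L)\neq\emptyset$. Using the last assertion of Lemma \ref{ultra} twice, we get $X(L_0)\neq\emptyset$ and then $X(E)\neq\emptyset$.
\end{proof}

\section{The case of curves}\label{s4}

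From now on $k$ is complete, $C$ is the analytification of a normal irreducible projective $k$-curve, and $F=\MM(C)$. We keep the notation $\Omega$, $\ol\Omega$, $F_\infty$ of the introduction.

\begin{thm}\label{global}
Let $X$ be an $F$-variety with $X(F_v)\neq\emptyset$ for all $v\in\Omega$. There exists a finite subextension $F'/F$ of $F_\infty/F$ such that $X(F'_w)\neq\emptyset$ for every $w$ lying over an element of $\ol\Omega$. If a rational linear algebraic group acts strongly transitively on $X$, then $X(F')\neq\emptyset$.
\end{thm}

\begin{proof}
For a finite subextension $F'$, let $C_{F'}$ be the normal proper analytic curve with function field $F'$. Let $W_{F'}\subseteq C_{F'}$ be the open set of points $x'$ with $X(\MM_{x'})\neq\emptyset$. The space $C_\infty:=\varprojlim C_{F'}$ is compact and surjects onto every $C_{F'}$. The preimages of the $W_{F'}$ form a directed family of open subsets of $C_\infty$. We show that they cover it.

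Let $x_\infty\in C_\infty$ have image $x\in C$. If $x$ is rigid, then $v_x\in\Omega$ and $x\in W_F$. Otherwise $x_\infty$ is an absolute value on $F_\infty$. Let $E$ be the completion. We claim that $X(E)\neq\emptyset$.

In residue characteristic $0$, either $v_x$ is discrete and the claim is our hypothesis, or $E$ is deeply ramified and Theorem \ref{local} applies. Suppose the residue characteristic is $p>0$. Replacing $T$ by $T^{-1}$ if needed, we may assume $|T|\leqslant1$ in $E$. Then $E$ is finite over a completed residue field of the perfectoid algebra $\wh{k_\infty}\langle T^{1/p^\infty}\rangle$. Such residue fields are perfectoid, and so are their finite extensions \cite[Corollary 6.7, Theorem 3.7]{sch}. So Theorem \ref{local} applies again.

The field $F_\infty$ is perfect. By Lemma \ref{hensel}, $X$ has a point over its henselization at $x_\infty$, hence over the henselization of some $F'$. The latter is contained in $\MM_{x'}$, where $x'\in C_{F'}$ is the image of $x_\infty$. Thus $x'\in W_{F'}$.

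By compactness, $W_{F'}=C_{F'}$ for some $F'$. This proves the first assertion. The second follows from Theorem \ref{patch} applied over $F'$.
\end{proof}

It is suggested in \cite{meh22} that \eqref{rel} should hold for varieties satisfying an analogue of Springer's theorem. The following is a precise statement in this direction, modeled on Springer's theorem on extensions of odd degree.

\begin{cor}\label{springer}
Suppose $\operatorname{char}\wt k=p>0$, and let $X$ be an $F$-variety with $X(F_v)\neq\emptyset$ for all $v\in\Omega$. For every $x\in C$, the variety $X$ has a point over an extension of $\MM_x$ whose degree is a power of $p$.

In particular, \eqref{rel} holds for every torsor of order prime to $p$ under a smooth commutative algebraic group over $F$.
\end{cor}

\begin{proof}
We may assume $x$ is not rigid. Let $K$ be maximal among the algebraic extensions of $\MM_x$ whose finite subextensions all have $p$-power degree. A polynomial $Z^p-a$ with no root is irreducible, so every element of $K$ is a $p$-th power. Hence $K$ is perfect and henselian, and $\wh K$ is perfectoid. Theorem \ref{local} and Lemma \ref{hensel} give $X(K)\neq\emptyset$. The last assertion follows by restriction and corestriction.
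\end{proof}

\section{The case of smooth models}\label{s5}

In this section $C$ is smooth. For a connected open $U\subseteq C$, a \emph{model} of $X$ over $\OO^\circ(U)$ is an $\OO^\circ(U)$-scheme that becomes isomorphic to $X$ over $\MM(U)$.

\begin{thm}\label{smooth}
Suppose that $k$ is spherically complete, or that $\wt k$ satisfies \textup{(P)}. Let $X$ be an $F$-variety with $X(F_v)\neq\emptyset$ for all $v\in\Omega$. If $X$ has a smooth proper model $\mathcal X$ over $\OO^\circ(U)$, then $X(\MM_x)\neq\emptyset$ for all $x\in U$.
\end{thm}

The proof in \cite{meh22} uses regular models of the curve, which are not available here. We replace them by a Riemann--Roch count.

A branch $\beta$ issued from a type 2 point $y$ defines a Krull valuation $v_\beta$ of rank $2$ on $\HH(y)$. Its residue field $\kappa_\beta$ is finite over $\wt k$. A function that is analytic near $y$ lies in the ring of $v_\beta$ (resp.\ its maximal ideal) if its absolute value is $\leqslant1$ (resp.\ $<1$) along $\beta$. Let $\Lambda_\beta$ be the group of values of $v_\beta$ having a positive power in $|k^\times|$. For $f\in F^\times$, we have $v_\beta(f)\in\Lambda_\beta$ if and only if $|f|$ is constant along $\beta$ near $y$.

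We use the maximum principle in the following form. On a connected open subset of $C$, if an analytic function satisfies $|f|\leqslant1$ everywhere and $|f|<1$ at one point, then $|f|<1$ everywhere.

\begin{lm}\label{branch}
Let $k$ be spherically complete, and let $x\in U$ be neither rigid nor of type 2. There exist a branch $\beta$ issued from a type 2 point of $U$ and a morphism of $\OO^\circ(U)$-algebras $\kappa_\beta\to\wt{\HH(x)}$.
\end{lm}

\begin{proof}
The field $\wt{\HH(x)}$ is algebraic over $\wt k$, so all its $\wt k$-subalgebras are fields.

\smallskip
\noindent\textbf{Case 1: $x$ is of type 1 or 4.}
Fix a rigid point $s$. By Riemann--Roch, there is an integer $c\geqslant0$ with the following property: for every $d\geqslant1$ there is $m\geqslant 0$ such that $m\deg s<d$ and $\dim H^0(C,\OO(ms))\geqslant d-c$.

As $k$ is spherically complete, finite-dimensional normed $k$-spaces have orthogonal bases \cite[2.4.4]{bgr}. Choose $c+1$ non-zero elements of $F$ that are orthogonal for $|\cdot|_x$. Choose an open virtual disc $D\ni x$ which avoids $s$ and the zeros and poles of these elements. We may assume that its closure is $D\cup\{y\}\subseteq U$, with $y$ of type 2. Let $\beta$ be the branch at $y$ pointing into $D$, and set
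$$d_\beta:=[\kappa_\beta:\wt k]\,[\Lambda_\beta:|k^\times|].$$
If $f\in F^\times$ and $v_\beta(f)\notin\Lambda_\beta$, then $v_\beta$ has residue field $\wt k$ and value group $|k^\times|\times v_\beta(f)^{\mathbb Z}$ on $k(f)$. The fundamental inequality then gives
\begin{equation}\label{deg}
d_\beta\leqslant[F:k(f)].
\end{equation}
In particular, $d_\beta$ is finite.

Let $R$ be the ring of functions that are analytic near $D\cup\{y\}$ and bounded by $1$ on $D$. Let $\kappa_D$ be its image in $\wt{\HH(x)}$. By the maximum principle, $R\to\kappa_\beta$ factors through an embedding $\kappa_D\to\kappa_\beta$. Let $F_D^\times\subseteq F^\times$ be the group of functions with no zero or pole in $D$. Each has constant absolute value on $D$, so $\Lambda_D:=v_\beta(F_D^\times)$ is contained in $\Lambda_\beta$. Hence
$$d_D:=[\kappa_D:\wt k]\,[\Lambda_D:|k^\times|]\quad\text{divides}\quad d_\beta .$$

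A family in $F_D^\times$ that is orthogonal for $|\cdot|_x$ has at most $d_D$ members. Indeed, the members in a given class of $\Lambda_D/|k^\times|$ can be rescaled to have the same absolute value. Their quotients by one of them then have $\wt k$-linearly independent residues in $\kappa_D$. By the choice of $D$, we get $d_D>c$.

Now take $m$ as above for $d=d_\beta$, and let $f\in H^0(C,\OO(ms))$ be non-zero. If $f$ had a zero in $D$, then $|f|$ would not be constant along $\beta$, and \eqref{deg} would give $d_\beta\leqslant m\deg s$. So $f\in F_D^\times$. Taking an orthogonal basis of this space, we get $d_D\geqslant d_\beta-c$. Thus $d_\beta<2d_D$, which forces $d_\beta=d_D$ and $\kappa_\beta=\kappa_D$.

\smallskip
\noindent\textbf{Case 2: $x$ is of type 3.}
Choose $Z\in F^\times$ such that $r:=|Z(x)|$ has no positive power in $|k^\times|$. On $k(Z)$, the point $x$ has residue field $\wt k$ and value group $|k^\times|r^{\mathbb Z}$. Let $e$ and $f$ be the ramification index and the residue degree of $F/k(Z)$ at $x$. Since $k$ is defectless, so is $k(Z)$, by the generalized stability theorem \cite[Theorem 1.8]{ku16}. Hence $x$ has arbitrarily small connected open neighborhoods $V\subseteq U$ that are finite of degree at most $ef$ over annuli $r_1<|Z|<r_2$.

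A function $g$ with $|g(x)|=1$ satisfies $|g|=1$ near $x$. Indeed, $|Q(g)|<1$ near $x$ for a monic lift $Q$ of the minimal polynomial of its residue. So we may choose $V$ such that $\OO^\circ(V)$ surjects onto $\wt{\HH(x)}$. We may also assume there are $h_1,\dots,h_e\in F^\times$ whose values at $x$ are distinct modulo $|k^\times|r^{\mathbb Z}$, and which satisfy $|h_j|^e=|c_jZ^{m_j}|$ on $V$ for some $c_j\in k^\times$ and $m_j\in\mathbb Z$.

Let $\beta_0$ be a branch along the skeleton of the annulus, issued from a type 2 point. It has residue field $\wt k$ and value group $|k^\times|\times v_{\beta_0}(Z)^{\mathbb Z}$. Let $\beta$ be a branch of $V$ above it. By the relations just imposed, the $v_\beta(h_j)$ are distinct modulo the values of $v_{\beta_0}$. The fundamental inequality gives $e\,[\kappa_\beta:\wt k]\leqslant ef$. By the maximum principle, $\OO^\circ(V)\to\kappa_\beta$ factors through $\wt{\HH(x)}$, which has degree $f$ over $\wt k$. So the map $\wt{\HH(x)}\to\kappa_\beta$ is an isomorphism.
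\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We may assume $x$ is not rigid. Since $\mathcal X$ is smooth and $\MM_x$ is henselian, it suffices to find a point of $\mathcal X$ over $\wt{\HH(x)}$. If $x$ is of type 2, such a point exists by properness. Suppose it is not.

If $k$ is spherically complete, let $\beta$ be as in Lemma \ref{branch}, issued from $y$. As $X(\HH(y))\neq\emptyset$ and $\mathcal X$ is proper, we have $\mathcal X(\kappa_\beta)\neq\emptyset$. Hence $\mathcal X(\wt{\HH(x)})\neq\emptyset$.

Suppose instead that $\wt k$ satisfies (P). Extend $\HH(x)$ to a valued field with value group $\mathbb R_{>0}$ whose residue field is the perfect closure of $\wt{\HH(x)}$. Let $E$ be a maximal immediate extension of this field. It is full, so $X(E)\neq\emptyset$ by Theorem \ref{local}. By properness, the fiber of $\mathcal X$ over $\wt{\HH(x)}$ has a purely inseparable point. As $\wt{\HH(x)}$ is algebraic over $\wt k$, this fiber descends to a smooth proper variety over a finite subextension, which still has a purely inseparable point. By (P), it has a rational point.
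\end{proof}

\section{The case of constant varieties: counterexamples}\label{s6}

Kuhlmann \cite{ku01} used additive polynomials to build immediate function fields in one variable in which the ground field is not existentially closed. The following construction is in the same spirit. In addition, it controls all the other points of the curve.

The \emph{transcendence defect} of a finitely generated extension of valued fields is its transcendence degree, minus that of the residue extension, minus the rational rank of the quotient of value groups. It is non-negative by Abhyankar's inequality, and it is additive in towers.

\begin{prop}\label{curve}
Let $k_0$ be a countable valued field with residue characteristic $p>0$ and dense value group, and let $\lambda\in k_0^\times$. Let $k_1/k_0$ be a valued extension whose finitely generated subextensions have transcendence defect $0$. There exist a complete immediate extension $k/k_1$, a smooth projective plane curve $C/k$ of degree $p$, and a type 4 point $x\in C$, such that:
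\begin{enumerate}
\item the extension $\HH(x)/k$ is immediate;
\item for every $y\in C\setminus\{x\}$ there is $g\in\HH(y)$ with $|g^p-\lambda|<|\lambda|$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $0<\rho<1$ with $|p|<\rho^p$. After multiplying $\lambda$ by a $p$-th power, we may assume $\rho<|\lambda|^{1/p}\leqslant1$. Set $\|(u,v)\|:=\max(|u|,|\lambda|^{1/p}|v|)$.

\smallskip
\noindent\textbf{Part I: A point of the plane.}
Let $P_1,P_2,\dots$ be the non-zero polynomials in $k_0[U,V]$. We construct nested closed analytic polydiscs
$$\mathbb B_n:=\{z:\|z-a_n\|\leqslant r_n\},\qquad a_n\in(k_0^\circ)^2,\quad r_n>\rho,$$
such that $P_n$ has no zero on $\mathbb B_n$. Start with $a_0=0$ and $r_0=|\lambda|^{1/p}$. Given $\mathbb B_{n-1}$, expand $P_n$ at $a_{n-1}$. Since $|k_0^\times|$ is dense, there are $u,v\in k_0$ such that $|u|$ and $|\lambda|^{1/p}|v|$ lie in $(\rho,r_{n-1})$, and the non-zero monomials of the expansion have distinct absolute values at $(u,v)$. Take $a_n:=a_{n-1}+(u,v)$ and $\rho<r_n<\min(|u|,|\lambda|^{1/p}|v|)$. On $\mathbb B_n$ these monomials keep the same absolute values, so $P_n$ does not vanish there.

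Let $\mathbb B:=\bigcap_n\mathbb B_n$, and let $z$ be a point of $\mathbb B$ with coordinates in a valued extension of $k_1$. A polynomial $P$ with no zero on $\mathbb B_n$ satisfies
\begin{equation}\label{const}
|P-P(a_n)|<|P(a_n)|\quad\text{on }\mathbb B_n .
\end{equation}
So $k_0(z)/k_0$ is immediate of transcendence degree $2$, and has transcendence defect $2$. If $k_2\subseteq k_1$ is finitely generated over $k_0$, it follows by additivity that $k_2(z)/k_2$ has transcendence defect at least $2$. Hence the coordinates of $z$ are algebraically independent over $k_1$.

By compactness, every non-zero $P\in k_1[U,V]$ then has no zero on some $\mathbb B_n$, and satisfies \eqref{const}. Consequently, all points of $\mathbb B$ induce the same absolute value on $k_1(U,V)$, and the completion $K$ of this field is immediate over $k_1$.

\smallskip
\noindent\textbf{Part II: The curve.}
Smooth plane curves of degree $p$ form a dense Zariski open subset of the space of equations. So there is $Q\in k_0[U,V]$ of degree $p$ which defines a smooth projective curve, and such that the coefficients of $Q-(U^p-\lambda V^p)$ have absolute value less than $\rho^p$.

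Let $c\in K$ be the element $Q(U,V)$, and let $k$ be the closure of $k_1(c)$ in $K$. Let $C/k$ be the projective plane curve with affine equation $Q=c$. It is smooth, because $c$ is transcendental over $k_0$ and the member $Q=0$ of this pencil is smooth.

The pair $(U,V)\in K^2$ defines a point $x\in C$ with $\HH(x)=K$, which gives (1). By Part I, any point of $C$ lying in $\mathbb B$ agrees with $x$ on $k_1[U,V]$. It then agrees with $x$ on $k_1(c)[U,V]/(Q-c)$, and by continuity it equals $x$.

By (1), $x$ is of type 1 or 4. Suppose it is of type 1, so that $\mathbb B$ has a point over the completion of $\ol k$. Since $r_n>\rho$ for all $n$, we may approximate this point by a point of $\mathbb B$ that is algebraic over $k_1(c)$. Its coordinates are algebraically dependent over $k_1$, which contradicts Part I.

\smallskip
\noindent\textbf{Part III: The other points.}
Let $z=a_n+(u,v)$ have coordinates in a valued extension of $k$, and suppose $\|(u,v)\|\leqslant M$ with $M\geqslant\rho$. Then
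\begin{equation}\label{est}
|Q(z)-Q(a_n)-(u^p-\lambda v^p)|<M^p .
\end{equation}
Indeed, the expression is a polynomial of degree at most $p$ in $u,v$ whose coefficients have absolute value less than $\rho^p$, and $|u|,|v|\leqslant M/\rho$. Applying \eqref{est} at $x$ with $M=r_n$ gives $|c-Q(a_n)|\leqslant r_n^p$.

Let $y\neq x$ be a point of the affine part of $C$, with coordinates $z\in\HH(y)^2$. For some $n$ we have $z=a_n+(u,v)$ with $M:=\|(u,v)\|>r_n$. Since $Q(z)=c$, inequality \eqref{est} gives
$$|u^p-\lambda v^p|<M^p=\max(|u^p|,|\lambda v^p|).$$
If $y=(u:v:0)$ is at infinity, the same inequality follows from the vanishing of the leading form of $Q$. In both cases $v\neq0$, and $g:=u/v$ satisfies (2).
\end{proof}

Below, $X$ is a smooth variety defined over $k$. For such a variety, $X(\HH(y))\neq\emptyset$ implies $X(F_{v_y})\neq\emptyset$ also when $y$ is rigid, by Hensel's lemma.

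\begin{thm}\label{counter}
Let $X$ be the Severi--Brauer variety of the cyclic algebra $(l/\mathbb Q_p,p)$, where $l/\mathbb Q_p$ is unramified of degree $p$. There exist a complete extension $k/\mathbb Q_p$ with residue field $\mathbb F_p$, a smooth projective plane curve $C/k$, and a type 4 point $x\in C$, such that for $y\in C$,
$$X(F_{v_y})=\emptyset\iff y=x .$$
The same holds with $(\mathbb F_p(\!(t)\!),t)$ in place of $(\mathbb Q_p,p)$.
\end{thm}

\begin{proof}
Let $\ell\neq p$ be a prime. Apply Proposition \ref{curve} with $k_0=k_1=\mathbb Q(p^{1/\ell^\infty})$ and $\lambda=p$. For every $y\in C$, the $p$-th powers and the principal units of $\HH(y)$ are norms from the unramified algebra $l\otimes_{\mathbb Q_p}\HH(y)$. So $p$ is a norm if $y\neq x$, and the cyclic algebra splits over $\HH(y)$.

The field $\HH(x)$ has residue field $\mathbb F_p$ and value group $|p|^{\mathbb Z[1/\ell]}$. So $l\otimes_{\mathbb Q_p}\HH(x)$ is an unramified field extension of degree $p$, and its non-zero norms have absolute values in $|p|^{p\mathbb Z[1/\ell]}$. Thus $p$ is not a norm, and $X(\HH(x))=\emptyset$.

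In characteristic $p$, use $k_0=k_1=\mathbb F_p(t^{1/\ell^\infty})$ and $\lambda=t$.
\end{proof}

\begin{rem}
For $p=2$, the theorem gives a conic over an extension of $\mathbb Q_2$ with the following property: $-1$ is a sum of two squares in $F_v$ for all $v\in\Omega$, but not in $F$.

The unit group of a central simple algebra is rational, and acts strongly transitively on the Severi--Brauer variety. So both assertions of Theorem \ref{global} can fail with $F'=F$. The same example shows that the hypothesis on the curve in the theorem on constant varieties of \cite[Section 6]{meh22} cannot be dropped.
\end{rem}

\begin{cor}\label{sharp}
Let $\kappa$ be a field and $\Lambda\subseteq\mathbb R_{>0}$ a non-trivial subgroup. The following are equivalent:
\begin{enumerate}
\item the conclusion of Theorem \ref{smooth} holds over every complete field with value group $\Lambda$ and residue field finite over $\kappa$;
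\item $\Lambda$ is discrete, or $\kappa$ satisfies \textup{(P)}.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{smooth} shows that (2) implies (1).

Suppose that $\Lambda$ is dense and that (P) fails. Then $\operatorname{char}\kappa=p>0$. By moving up a tower of inseparable extensions of degree $p$, we find a finite extension $\kappa'/\kappa$, an element $\lambda\in\kappa'^\times$ and a smooth proper $\kappa'$-variety $Y$, such that $Y(\kappa')=\emptyset$ and $Y(\kappa'(\lambda^{1/p}))\neq\emptyset$.

Let $k_1$ be the fraction field of the group ring $\kappa'[\Lambda]$, with its natural absolute value. Let $k_0$ be the fraction field of $\mathbb F_p(\lambda)[\Lambda_0]$, for a countable dense subgroup $\Lambda_0\subseteq\Lambda$. Proposition \ref{curve} applies, and gives $k$, $C$ and $x$. The field $k$ has residue field $\kappa'$ and value group $\Lambda$.

The variety $X:=Y\times_{\kappa'}k$ has a smooth proper model over $k^\circ$, hence over every $\OO^\circ(U)$. For $y\neq x$, the field $\wt{\HH(y)}$ contains a $p$-th root of $\lambda$, so $X(\HH(y))\neq\emptyset$ by Hensel's lemma. Thus $X(F_v)\neq\emptyset$ for all $v\in\Omega$. On the other hand $\wt{\HH(x)}=\kappa'$, so $X(\HH(x))=\emptyset$ by properness. Hence (1) fails.
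\end{proof}

\begin{thebibliography}{99}

\bibitem{bgg} K.~J. Becher, D. Grimm and P. Gupta, \emph{A local-local principle for quadratic forms over semiglobal fields}, arXiv:2611.21870.

\bibitem{bgr} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{ctps} J.-L. Colliot-Th\'el\`ene, R. Parimala and V. Suresh, \emph{Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. 87 (2012).

\bibitem{den} J. Denef, \emph{Proof of a conjecture of Colliot-Th\'el\`ene and a diophantine excision theorem}, Algebra Number Theory 13 (2019).

\bibitem{duc} A. Ducros, \emph{La structure des courbes analytiques}, manuscript.

\bibitem{duc13} A. Ducros, \emph{Toute forme mod\'er\'ement ramifi\'ee d'un polydisque ouvert est triviale}, Math. Z. 273 (2013).

\bibitem{gp1} P. Gille and R. Parimala, \emph{A local-global principle for twisted flag varieties}, arXiv:2301.07572.

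\bibitem{gp2} P. Gille and R. Parimala, preprint on the local-global principle for torsors over semiglobal fields, arXiv:2406.17355.

\bibitem{gre} M.~J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).

\bibitem{hhkp} D. Harbater, J. Hartmann, V. Karemaker and F. Pop, \emph{A comparison between obstructions to local-global principles over semiglobal fields}, arXiv:1903.08007.

\bibitem{hhk} D. Harbater, J. Hartmann and D. Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. 178 (2009).

\bibitem{jk} F. Jahnke and K. Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, arXiv:2304.05881.

\bibitem{ku01} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symbolic Logic 66 (2001).

\bibitem{ku16} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016); arXiv:1304.0194.

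\bibitem{meh19} V. Mehmeti, \emph{Patching over Berkovich curves and quadratic forms}, Compos. Math. 155 (2019).

\bibitem{meh22} V. Mehmeti, \emph{An analytic viewpoint on the Hasse principle}, arXiv preprint, 2022.

\bibitem{poi} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013).

\bibitem{sch} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).

\bibitem{tem10} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. 19 (2010); arXiv:0707.3953.

\bibitem{tem13} M. Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013).

\end{thebibliography}

\end{document}
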